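# Absence of Metastable Condensation for an Exclusion Process on a Ring

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the relaxation of the two-species exclusion process of Arndt, Heinzel and Rittenberg. Simulations of this model show a condensate, although grand canonical calculations show no phase transition. Such calculations do not decide whether a condensate, once formed, can last for an exponentially long time. We prove that it cannot. For every exchange ratio $q<1$, all hopping rates and all positive densities, the canonical stationary measure on $L$ sites satisfies a logarithmic Sobolev inequality with a constant of the optimal order $L^2$. Hence every macroscopic inhomogeneity disappears in time $O(L^2)$, and the mixing time is $O(L^2\log L)$. For $q>1$ the mixing time is exponentially large.

## 1. Introduction

One-dimensional driven systems with two conserved densities can separate into phases. Deciding whether a given model does so is delicate, because a finite system may imitate phase coexistence up to enormous sizes. The standard example is the model of Arndt, Heinzel and Rittenberg [1, 2], called the AHR model below.

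A ring of $L$ sites carries $N_+$ positive particles, $N_-$ negative particles and $M$ holes. Neighbors are exchanged according to

$$
\begin{array}{ll}
+\,0\to0\,+ & \text{with rate }\alpha,\\
0\,-\to-\,0 & \text{with rate }\beta,\\
+\,-\to-\,+ & \text{with rate }1,\\
-\,+\to+\,- & \text{with rate }q,
\end{array}\tag{1.1}
$$

where $\alpha,\beta>0$. The original model has $\alpha=\beta$. Unless stated otherwise, $0\le q<1$.

For $q$ near 1 the simulations of [1, 2] show a "mixed phase", in which a condensate of particles coexists with a dilute fluid. Arndt and Rittenberg [3] reported the same for $N_+\ne N_-$. Rajewsky, Sasamoto and Speer [4] computed the grand canonical current at equal densities and found it analytic, subject to a positivity assumption later proved by Sasamoto and Zagier [5]. For the canonical ensemble they gave a heuristic argument, and they estimated correlation lengths as large as $10^{70}$. Kafri *et al.* [6, 7] explained this crossover by a mapping to a zero-range process, which Evans and Hanney [8] extended to two species.

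These exact results are static. They leave open that the mixed phase is metastable: a condensate could have negligible stationary weight and still have a lifetime exponential in $L$. Relaxation is understood in related integrable models. For example, the one-species totally asymmetric process mixes in time of order $L^{3/2}$ [9]. For (1.1) with general rates we know of no earlier polynomial bound.

Let $\pi$ be the stationary measure at fixed $N_\pm$, and let $R(\eta,\eta')$ be the transition rates. Put

$$
\mathcal E(f)=\tfrac12\sum_{\eta,\eta'}\pi(\eta)R(\eta,\eta')\,(f(\eta')-f(\eta))^2,\qquad
\operatorname{Ent}_\pi(F)=\pi(F\log F)-\pi(F)\log\pi(F).
$$

Our main result is the following.

**Theorem.** *Let $0\le q<1$ and $\alpha,\beta,\delta>0$. There is a constant $C$ such that, whenever $N_+,N_-,M\ge\delta L$,*

$$
\operatorname{Ent}_\pi(f^2)\le CL^2\,\mathcal E(f)\qquad\text{for all }f. \tag{1.2}
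$$

*The order $L^2$ cannot be improved.*

Three consequences, under the same condition on the densities, are proved in section 5.

(a) The total variation mixing time is at most $CL^2\log L$. For $q>1$ it is at least $e^{cL}$ for large $L$.

(b) Let $\varphi$ be a 1-Lipschitz function on $\mathbb R/\mathbb Z$, let $s\in\{+,-,0\}$, and set $F=\sum_j\varphi(j/L)\mathbf 1\{\eta_j=s\}$. Then $\pi(|F-\pi(F)|\ge\epsilon L)\le2e^{-c\epsilon^2L}$. Moreover, from **every** initial configuration,

$$
\mathbb P\big(|F(\eta(t))-\pi(F)|\ge\epsilon L\big)\le C\epsilon^{-2}\big(e^{-ct/L^2}+L^{-1}\big). \tag{1.3}
$$

(c) The canonical currents converge to real analytic functions of the two densities.

Statement (c) is a by-product that recovers the conclusion of [4]. Statements (a) and (b) exclude the mixed phase as a metastable state as well.

Inequalities like (1.2) are known for Gibbs measures under mixing conditions [10], and we use the martingale method of that work. Those results do not apply to $\pi$, which has no bounded local interaction. For $q=0$ and $\alpha=\beta=1$, a single hop can multiply the stationary weight by a factor of order $L$. The main new ingredient is an estimate showing that a long cluster erodes whatever its internal arrangement.

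Section 2 describes the stationary state by lattice paths. Section 3 proves the erosion estimate. Section 4 imposes the conservation laws, and section 5 completes the proofs. Section 6 contains some remarks. Throughout, $c$ and $C$ denote positive constants independent of $L$.

## 2. Exact Solution of the Stationary State

We use the matrix product solution [2, 4, 11]. Set

$$
a=\frac{1-q}{\alpha}-1,\qquad b=\frac{1-q}{\beta}-1,\qquad a'=\min(a,0),\qquad a''=\max(a,0).
$$

For $h\ge0$ let $\lambda_h=(1-q^h)(1-a'bq^{h-1})$, with $\lambda_0=0$ and $0^0=1$, and define

$$
\langle h|D=(1+a'q^h)\langle h|+\langle h+1|,\qquad
\langle h|E=(1+bq^h)\langle h|+\lambda_h\langle h-1|,\qquad
\langle h|V\rangle=(a'')^h .
$$

This variant of the representation in [4] is nonnegative for all rates, since $a,b>-1$ and $a'b<1$. Direct multiplication gives

$$
DE-qED=(1-q)(D+E),\qquad D|V\rangle=(1+a)|V\rangle,\qquad\langle0|E=(1+b)\langle0|. \tag{2.1}
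$$

A *cluster* is the word in $\{+,-\}$, possibly empty, between two consecutive holes. For a word $\sigma$ let $w(\sigma)=\langle0|\cdots|V\rangle$, with a factor $D$ for each $+$ and $E$ for each $-$. A configuration with clusters $X_1,\dots,X_M$ has stationary weight $\prod_iw(X_i)$.

Indeed, let $B_+=D$, $B_-=E$, $B_0=|V\rangle\langle0|$ and $(\xi_+,\xi_-,\xi_0)=(-1,1,0)$. By (2.1), a bond in the state $ss'$ contributes $(1-q)(\xi_sB_{s'}-B_s\xi_{s'})$ to the master equation, and these terms telescope. All weights are positive, and any two unequal neighbors can be exchanged in at least one direction. The process is therefore irreducible.

The number $w(\sigma)$ is a sum over paths $h_0=0,h_1,\dots,h_n\ge0$, where $n=|\sigma|$. A letter $+$ is an up step or a flat step, and a letter $-$ is a down step or a flat step. The endpoint has weight $(a'')^{h_n}$. We call $t=0,\dots,n$ the *slots*. With $\bar q=\max(q,\frac12)$, a step starting at height $h$ has weight $e^{O(\bar q^h)}$.

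Let $\sigma^{t,s}$ be $\sigma$ with the letter $s$ inserted at slot $t$. Inserting a flat step gives the first of the bounds

$$
w(\sigma^{t,s})\ge c\,w(\sigma),\qquad c^{|\sigma|}\le w(\sigma)\le C^{|\sigma|}, \tag{2.2}
$$

and the others are immediate.

For positive fugacities $z=(z_+,z_-)=(x,y)$ write $z^\sigma=x^{v_+(\sigma)}y^{v_-(\sigma)}$, where $v_s$ counts the letters $s$. Put $\Theta(z)=\sum_\sigma w(\sigma)z^\sigma$.

Including fugacities, the paths of length $n$ that return to 0 have total weight $\langle0|T^n|0\rangle$. Here $T$ is the symmetric tridiagonal matrix with entries

$$
T_{hh}=x(1+a'q^h)+y(1+bq^h),\qquad T_{h-1,h}=\sqrt{xy\lambda_h}.
$$

It is a compact perturbation of the matrix $T_\infty$ with constant entries $x+y$ and $\sqrt{xy}$. Hence $\|T\|\ge\|T_\infty\|=x+y+2\sqrt{xy}$.

Suppose that $\|T\|<1$. Let $\Gamma_h$ be the total weight of the paths from $h$ to $h$ that never go below $h$. The resolvent identity gives $\Gamma_h=\Gamma_\infty+O(\bar q^h)$, where $\Gamma_\infty=\langle0|(1-T_\infty)^{-1}|0\rangle$. Cutting a path at its last visit to each level gives

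$$
\Theta(z)=\sum_{j\ge0}(a''x)^j\,\Gamma_0\cdots\Gamma_j .
$$

This converges exactly when $a''x\Gamma_\infty<1$. We call $z$ *subcritical* if

$$
\|T\|<1\quad\text{and}\quad a''x\Gamma_\infty<1. \tag{2.3}
$$

The set $\mathcal S$ of subcritical points is open, so the cluster length has exponential moments at each of them. The next lemma plays the role of the positivity assumption of [4].

**Lemma 1.** *If $x,y>0$ and $\sum_\sigma|\sigma|w(\sigma)z^\sigma<\infty$, then $z\in\mathcal S$.*

*Proof.* It suffices to show that $\|T\|<1$. The positive vector $\psi=\sum_nT^n|0\rangle$ satisfies

$$
\|\psi\|^2=\sum_n(n+1)\langle0|T^n|0\rangle<\infty,\qquad(1-T)\psi=|0\rangle .
$$

The Schur test gives $\|T\|\le1$. An eigenvector with eigenvalue 1 would be orthogonal to $|0\rangle$, and would then vanish by the three-term recurrence. So $\|T\|=1$ is possible only if $x+y+2\sqrt{xy}=1$.

In that case the recurrence gives $|\psi_{j+1}-2\psi_j+\psi_{j-1}|\le C\bar q^{\,j}\sup_{i\ge j-1}\psi_i$ for $j\ge1$. Since $\psi_j\to0$, summing twice yields

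$$
\sup_{j\ge h}\psi_j\le C\bar q^{\,h}\sup_{j\ge h}\psi_j .
$$

For large $h$ this contradicts $\psi>0$. ∎

## 3. Erosion of a Single Cluster

The *partner* of an up step $U$ is the first later step, if any, that returns to the starting level of $U$. The *span* of $U$ consists of the slots after $U$ and before its partner, or all slots after $U$ if it has no partner. Let $m(U)$ be the number of slots at the lowest level of the span, and let $A(U)=\sum_{t\in\text{span}}\bar q^{\,h_t}$. A slot at height $h$ lies in exactly $h$ spans, so

$$
\sum_Um(U)\le n,\qquad\sum_UA(U)=\sum_th_t\bar q^{\,h_t}\le Cn. \tag{3.1}
$$

Lowering a span by one level multiplies the weights of its steps by $e^{O(A(U))}$ in total. The partner also has weight $e^{O(A(U))}$.

We first show that a species present at positive density can always be removed. Write $\sigma\setminus i$ for $\sigma$ with its $i$-th letter deleted.

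**Lemma 2.** *For every $\epsilon>0$ there is $c>0$ such that, for all $\sigma$ and $s=\pm$,*

$$
\sum_{i:\,\sigma_i=s}\frac{w(\sigma\setminus i)}{w(\sigma)}\ge c\,\big(v_s(\sigma)-\epsilon|\sigma|\big).
$$

*Proof.* Choose a path for $\sigma$ with probability proportional to its weight. Step $i$ is flat with probability at most $Cw(\sigma\setminus i)/w(\sigma)$.

By (3.1), for large $K$ all but $\epsilon n$ up steps satisfy $m(U),A(U)\le K$. Make such a step flat, together with its partner if it has one. The word is unchanged, and the weight changes by a bounded factor. Given the new path and either of the new flat steps, there are at most $K+1$ possible original paths, because $m(U)$ locates the other step.

Thus the expected number of non-flat letters $s$ is at most $\epsilon n$ plus a constant times the expected number of flat letters $s$. ∎

The erosion estimate is an inequality of Hardy type.

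**Lemma 3.** *Let $z\in\mathcal S$ and $\nu(\sigma)=w(\sigma)z^\sigma$. For all bounded $g\ge0$,*

$$
\sum_\sigma\nu(\sigma)|\sigma|g(\sigma)^2\le C\mathcal D(g)+C\sum_\sigma\nu(\sigma)g(\sigma)^2,\qquad
\mathcal D(g)=\sum_{\sigma,t,s}\nu(\sigma)\big(g(\sigma^{t,s})-g(\sigma)\big)_+^2 .
$$

*Proof.* Let $p(\omega)$ be the weight of a path $\omega$, including fugacities, and regard $g$ as a function of paths. For a function $B$ of the path put $\langle B\rangle=\sum_\omega p(\omega)B(\omega)g(\omega)^2$. Write $B\lesssim B'$ if for each $\epsilon>0$ there is $C$ such that, for all $g$,

$$
\langle B\rangle\le\langle B'\rangle+\epsilon\langle n\rangle+C\big(\mathcal D(g)+\langle1\rangle\big).
$$

This relation is transitive and is preserved by positive linear combinations. We must prove that $n\lesssim0$.

We consider *moves* $\omega\to\omega'$ of two kinds.

(I) Insert a block of at most $K$ consecutive steps at a slot $t$.

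(II) Insert an up step $U$ at $t$, and a down step just before the first later step that goes below $h_t$. We require that this later step exist and that $m(U)\le K$.

The second kind is adapted from Rémy's algorithm for growing binary trees [12]. Take any family of moves with $p(\omega')\le Cp(\omega)$. Let $\mathsf N(\omega)$ be the number of its moves that produce $\omega$. Let $\mathsf W(\omega)$ be the sum of $p(\omega')/p(\omega)$ over its moves applied to $\omega$. We claim that

$$
\mathsf N\lesssim\mathsf W. \tag{3.2}
$$

We have $\mathsf W\le C(n+1)$ and $g(\omega')^2\le(1+\epsilon)g(\omega)^2+C_\epsilon(g(\omega')-g(\omega))_+^2$. It therefore suffices to show that

$$
\sum_{\text{moves}}p(\omega)\,(g(\omega')-g(\omega))_+^2\le C\mathcal D(g).
$$

For kind (I), insert the letters one at a time. By (2.2) each intermediate word has weight at least $c\nu(\sigma)$, where $\sigma$ is the word of $\omega$. Each single insertion arises from boundedly many choices of $\sigma$, $t$ and the block.

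For kind (II), first insert a flat $+$ at $t$, obtaining a path $\omega_1$ with $p(\omega_1)\ge cp(\omega)$. Then insert the letter $-$. The path $\omega_1$, the slot of this second insertion and $m(U)$ determine $(\omega,t)$. So each second insertion is used at most $K$ times. This proves (3.2), which we now apply in three steps.

*Step 1. Low levels.* Fix $h$, and let $n_h$ be the number of slots at height $h$. The first-return loops at $h$ have total weight $\Lambda_h<1$, because $(1-\Lambda_h)^{-1}=\langle h|(1-T)^{-1}|h\rangle$ is finite.

Use the moves that insert such a loop of length at most $K$. Then $\mathsf N\ge n_h-1-n/K$ and $\mathsf W\le\Lambda_hn_h$. As $K$ is arbitrary, $n_h\lesssim0$. Consequently

$$
\sum_t(1+h_t)\bar q^{\,h_t}\lesssim0. \tag{3.3}
$$

By (3.1), for each $\epsilon>0$ the number of up steps with $A(U)>\epsilon$ is also $\lesssim0$.

*Step 2. Up steps without partner.* Let $j$ be their number. It vanishes if $a\le0$, so suppose that $a>0$. Call a slot *final* if the path never goes below it afterwards, and let $n_*$ count the final slots. Two consecutive final slots are separated either by an up step without partner or by a first-return loop that does not go below their level.

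At final slots, insert either such a loop of length at most $K$, or an up step without partner having $A(U)\le\epsilon$. The loops at height $h$ have total weight $1-1/\Gamma_h$. Then (3.2) and (3.3) give

$$
n_*\lesssim\big(1-\Gamma_\infty^{-1}+axe^{C\epsilon}\big)n_*+n/K .
$$

By (2.3) the coefficient is less than 1 for small $\epsilon$. Hence $j\le n_*\lesssim0$.

*Step 3. The bulk.* Write $\mathrm F,\mathrm U,\mathrm D$ for flat, up and down steps, and let $\#$ count occurrences of a pattern. Apply (3.2) and (3.3) to three families: a flat step inserted anywhere, a flat step inserted just before a down step, and the block $\mathrm{UD}$ inserted anywhere. This gives

$$
\#\mathrm F\lesssim(x+y)n,\qquad\#\mathrm{FD}\lesssim(x+y)\#\mathrm D,\qquad\#\mathrm{UD}\lesssim xy\,n .
$$

Next use the moves (II) with $A(U)\le\epsilon$, for which $\mathsf W\le xye^{C\epsilon}(n+1)$. In an occurrence of $\mathrm{DD}$, the first down step is the partner of some $U$. Deleting these two steps undoes a move of the family, unless $m(U)>K$ or $A(U)>\epsilon$. By (3.1) and (3.3), $\#\mathrm{DD}\lesssim xy\,n$.

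Every down step has a predecessor, so $(1-x-y)\#\mathrm D\lesssim2xy\,n$. Therefore

$$
n=\#\mathrm F+2\,\#\mathrm D+j\lesssim\Big(x+y+\frac{4xy}{1-x-y}\Big)n .
$$

Since $x+y+2\sqrt{xy}<1$, the coefficient is less than 1. ∎

Lemmas 2 and 3 remain true, with other constants, for any weights $\tilde w$ with $w/4\le\tilde w\le w$. We shall also use Rothaus' inequality [13],

$$
\operatorname{Ent}(g^2)\le\operatorname{Ent}\big((g-\mathbb Eg)^2\big)+2\operatorname{Var}g. \tag{3.4}
$$

**Lemma 4.** *Let $\bar z\in\mathcal S$ and $c_1>0$. Let $P(\sigma)\propto\tilde w(\sigma)\bar z^\sigma\phi(\sigma)$ be a probability measure with $c_1\le\phi(\sigma^{t,s})/\phi(\sigma)\le1$. Then, uniformly in $\phi$ and in bounded $g$,*

$$
\operatorname{Ent}_P(g^2)\le C\mathcal D_P(g),\qquad\mathcal D_P(g)=\sum_{\sigma,t,s}P(\sigma)\big(g(\sigma^{t,s})-g(\sigma)\big)^2 .
$$

*Proof.* Normalize $\phi(\emptyset)=1$. Then $e^{-C(1+|\sigma|)}\le P(\sigma)\le C\tilde w(\sigma)\bar z^\sigma$.

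Put $g_0=g-g(\emptyset)$ and apply Lemma 3 to $|g_0|\sqrt\phi$. As $\phi$ does not increase under insertion, we get

$$
P(|\sigma|g_0^2)\le C\mathcal D_P(g)+C_1P(g_0^2).
$$

In the last term, the words longer than $2C_1$ are absorbed by the left side. The other words are joined to $\emptyset$ by boundedly many insertions and contribute at most $C\mathcal D_P(g)$. Thus $P((1+|\sigma|)g_0^2)\le C\mathcal D_P(g)$.

The same bound follows for $g-P(g)$, since $P$ has bounded mean length. Finally, every $g$ satisfies $\operatorname{Ent}_P(g^2)\le P(g^2\log(1/P))$. Apply this to $g-P(g)$ and use (3.4). ∎

## 4. Density Fluctuations in the Canonical Ensemble

Each finite system satisfies (1.2) with some constant. By compactness it is enough to prove (1.2) for large $L$ along any sequence with $N_s/L\to\rho_s>0$ and $M/L\to\rho_0>0$. We fix such a sequence and condition on a hole at site 0. The configuration is then $(X_1,\dots,X_M)$. Let $Z$ be the total weight of these configurations.

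We begin by splitting off a reservoir of particles. Let $d_0=1$ and $d_j=1-d_{j-1}/2$, so that $d_j\in[\frac12,1]$. If $\sigma$ begins with exactly $j$ letters $-$ and ends with exactly $l$ letters $+$, put $\tilde w(\sigma)=d_jd_l\,w(\sigma)$. Let $\theta_+=(1+a)/2$ and $\theta_-=(1+b)/2$. By (2.1),

$$
w(X)=\sum\theta_-^{\varepsilon^-}\,\tilde w(Y)\,\theta_+^{\varepsilon^+}, \tag{4.1}
$$

where the sum is over the decompositions $X=(-)^{\varepsilon^-}Y(+)^{\varepsilon^+}$ with $\varepsilon^\pm\in\{0,1\}$. We decompose every cluster at random according to (4.1).

Write $Y=(Y_1,\dots,Y_M)$ and

$$
k_s=\sum_iv_s(Y_i),\qquad r_s=N_s-k_s,\qquad u_s=r_s/M .
$$

Given $Y$, the *reservoirs* $\{i:\varepsilon_i^s=1\}$ are independent uniform subsets of sizes $r_\pm$. The law of $Y$ is

$$
\mu(Y)\propto\prod_i\tilde w(Y_i)\prod_{s=\pm}\theta_s^{r_s}\binom M{r_s}.
$$

For $e=(i,t,s)$ let $Y^e$ be obtained by replacing $Y_i$ with $Y_i^{t,s}$. There are at most $2L$ choices of $e$. Define

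$$
\mathsf D(G)=\sum_{Y,e}\mu(Y)\,u_s(Y)\,\big(G(Y^e)-G(Y)\big)^2 .
$$

For $r_s(Y)\ge1$ we have

$$
\mu(Y)u_s(Y)=\mu(Y^e)\,\theta_s\big(1-u_s(Y^e)\big)\frac{\tilde w(Y_i)}{\tilde w(Y_i^{t,s})}. \tag{4.2}
$$

For a fixed Lipschitz function $\chi(u)$ with values in $[0,1]$, the product rule gives

$$
\mathsf D(\chi G)\le2\mathsf D(G)+CL^{-1}\mu(G^2). \tag{4.3}
$$

The next lemma says that a macroscopic deviation of the reservoirs costs order $L$ in $\mathsf D$. We use the maximum norm on $\mathbb R^2$.

**Lemma 5.** *There is a unique $z^*\in\mathcal S$ solving*

$$
z_s\,\partial_{z_s}\log\Theta(z)=\rho_s/\rho_0,\qquad s=\pm. \tag{4.4}
$$

*Put $u_s^*=\theta_sz_s^*/(1+\theta_sz_s^*)$. For each $\kappa>0$, all large $L$ and all $G$,*

$$
\mu\big(G^2;\,|u-u^*|>\kappa\big)\le\frac CL\big(\mathsf D(G)+\mu(G^2)\big). \tag{4.5}
$$

*Proof.* Uniqueness follows from the strict convexity of $\log\Theta$ in $\log z$.

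Suppose that, along a subsequence, we have functions $G\ge0$ with $\mu(G^2)=1$ and $\mathsf D(G)=o(L)$, and that $u(Y)\to\bar u$ uniformly on their supports. We show that $\bar u$ comes from a solution of (4.4).

Passing to a further subsequence, let $\ell(\sigma)$ be the limit of the expected fraction of indices with $Y_i=\sigma$ under $G^2\mu$. The total length is at most $L$, so $\ell$ is a probability measure with finite mean length.

Fix $\sigma,t,s$, and sum over the pairs $(Y,i)$ with $Y_i=\sigma$. The square roots of $\sum\mu u_sG(Y)^2$ and $\sum\mu u_sG(Y^e)^2$ differ by at most $\mathsf D(G)^{1/2}=o(\sqrt L)$. By (4.2),

$$
\bar u_s\,\frac{\ell(\sigma)}{\tilde w(\sigma)}=\theta_s(1-\bar u_s)\,\frac{\ell(\sigma^{t,s})}{\tilde w(\sigma^{t,s})}.
$$

If $\bar u_s=1$, this would force $\ell=0$. So $\bar u_s<1$, and $\ell(\sigma)\propto\tilde w(\sigma)z^\sigma$ with $z_s=\bar u_s/[\theta_s(1-\bar u_s)]$.

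Suppose that $\bar u_s=0$. Summing over all $Y$ and all $e$ of type $s$ gives $\sum\mu u_sG(Y^e)^2\le o(L)+2\mathsf D(G)=o(L)$. On the other hand $k_s=N_s-o(L)$ on the support of $G$. By (4.2) and Lemma 2, the same sum is at least $cL$. This contradiction shows that $z_\pm>0$, and Lemma 1 gives $z\in\mathcal S$.

We next exclude loss of mass into long clusters. Choose $\bar z\in\mathcal S$ with $\bar z_\pm>z_\pm$, and let $\chi_K(\sigma)=\min(1,|\sigma|/K)$. Freeze all words except $Y_i=\sigma$, and put $\phi(\sigma)=\mu(Y)/(\tilde w(\sigma)\bar z^\sigma)$.

Apply Lemma 3, at fugacity $\bar z$, to $G\chi_K\sqrt\phi$, extended by zero outside the support of $\mu$. Only insertions with $G(Y^e)>0$ contribute to $\mathcal D$. For these, and large $L$, we have $u_s(Y)\ge c$, and $\phi$ decreases by (4.2). Summing over the frozen words and over $i$ gives

$$
\mu\Big(G^2\sum_i|Y_i|\chi_K(Y_i)^2\Big)\le C\mathsf D(G)+\frac{CL}{K^2}+C\mu\Big(G^2\sum_i\chi_K(Y_i)^2\Big)\le o(L)+\frac{CL}K .
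$$

The lengths are thus uniformly integrable, and $\ell(v_s)+\bar u_s=\rho_s/\rho_0$. By (4.1), this is (4.4).

Now drop the assumption on the supports. Let $\bar u$ be any point in the support of a subsequential limit law of $u(Y)$ under $G^2\mu$. Multiply $G$ by cutoffs that shrink to $\bar u$ sufficiently slowly. By (4.3) this reduces matters to the case just treated.

Taking $G=1$ proves that $z^*$ exists. In general we find that $u\to u^*$ in probability under $G^2\mu$. Hence, for large $L$, every $G$ supported in $\{|u-u^*|\ge\kappa/2\}$ satisfies $\mathsf D(G)\ge cL\mu(G^2)$. One more cutoff and (4.3) give (4.5). ∎

**Lemma 6.** *For large $L$ and all $G$,*

$$
\operatorname{Var}_\mu G\le C\mathsf D(G),\qquad\operatorname{Ent}_\mu(G^2)\le C\mathsf D(G)+C\mu(G^2).
$$

*Proof. Step 1. An auxiliary measure.* Choose $\epsilon_0>0$ with $e^{\epsilon_0}z^*\in\mathcal S$, and let $\nu_*$ be the probability measure proportional to $\tilde w(\sigma)(z^*)^\sigma$. Then $\mu(Y)\propto e^{\Phi(k)}\prod_i\nu_*(Y_i)$, where

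$$
\Phi(k)=\sum_s\log\Big[\theta_s^{r_s}\binom M{r_s}(z_s^*)^{-k_s}\Big].
$$

Interpolate the binomial coefficients by gamma functions. For $u$ near $u^*$,

$$
\partial_s\Phi=\log\frac{u_s}{\theta_s(1-u_s)z_s^*}+O(1/L),\qquad-C/L\le\partial_s^2\Phi\le0 .
$$

Fix $\kappa$ so small that $|\nabla\Phi|\le\epsilon_0$ on the window $\mathcal W=\{|u-u^*|\le3\kappa\}$, and that $\mathcal W$ lies in the open unit square. Extend each of the two terms of $\Phi$ affinely outside its interval. The new $\Phi$ is concave on $\mathbb R^2$, satisfies $|\nabla\Phi|\le\epsilon_0$, and has a $(C/L)$-Lipschitz gradient.

Let $\tilde\mu\propto e^{\Phi(k)}\prod_i\nu_*(Y_i)$ be the resulting probability measure on all $M$-tuples of words. We claim that

$$
\operatorname{Ent}_{\tilde\mu}(H^2)\le C\sum_i\tilde\mu(\Delta_i),\qquad\Delta_i=\sum_{t,s}\big(H(Y^{(i,t,s)})-H(Y)\big)^2, \tag{4.6}
$$

for every $H$ that is constant outside the finite set $\{k_\pm\le N_\pm\}$.

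*Step 2. A covariance bound.* Condition on $Y_1,\dots,Y_i$, whose letter counts sum to $k^0$. Let $P$ be the law of the remaining words. Let $P'$ be their law after one letter $s$ is inserted in $Y_i$, and put $\Psi=dP'/dP\in[e^{-2\epsilon_0},e^{2\epsilon_0}]$.

Let $\nu_\vartheta$ be $\nu_*$ tilted by $e^{\vartheta\cdot v}$. Brouwer's theorem gives $\vartheta$ with $|\vartheta|\le\epsilon_0$ and

$$
\vartheta=\nabla\Phi(k^1),\qquad k^1=k^0+(M-i)\nu_\vartheta(v).
$$

By concavity, the density of $P$ with respect to $\nu_\vartheta^{\otimes(M-i)}$ is proportional to $e^{-Q}$, where $0\le Q\le C|k-k^1|^2/L$. By Jensen's inequality the normalization is bounded below, so this density is at most $C$.

Bernstein's inequality now gives $P(|k-k^1|\ge t)\le Ce^{-ct^2/L}$ for $t\le L$. Also, $\Psi$ differs from a constant by at most $C\min(1,|k-k^1|/L)$. Hence $\Psi$ is sub-Gaussian:

$$
P(e^{\tau(\Psi-1)})\le e^{C\tau^2/L}\qquad\text{for all real }\tau .
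$$

The entropy inequality gives $\tau P(H^2(\Psi-1))\le\operatorname{Ent}_P(H^2)+C\tau^2P(H^2)/L$. Optimizing over $\tau$, we obtain

$$
\Big(\sqrt{P'(H^2)}-\sqrt{P(H^2)}\Big)^2\le\frac CL\operatorname{Ent}_P(H^2). \tag{4.7}
$$

*Step 3. Martingale decomposition.* Let $\mathcal F_i$ be generated by $Y_1,\dots,Y_i$, and put

$$
H_i=\tilde\mu(H^2|\mathcal F_i)^{1/2},\qquad S_i=\operatorname{Ent}_{\tilde\mu}(H_i^2|\mathcal F_{i-1}).
$$

The chain rule reads $\operatorname{Ent}_{\tilde\mu}(H^2|\mathcal F_i)=\sum_{j>i}\tilde\mu(S_j|\mathcal F_i)$.

Since $|\nabla\Phi|\le\epsilon_0$, Lemma 4 applies to the law of $Y_i$ given $\mathcal F_{i-1}$, with $\bar z=e^{\epsilon_0}z^*$ and $c_1=e^{-2\epsilon_0}$. An insertion in $Y_i$ changes $H_i$ both through $H$ and through the law of the remaining words. We bound the first change by the triangle inequality in $L^2(P')$, and the second by (4.7). The result is

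$$
S_i\le C\tilde\mu(\Delta_i|\mathcal F_{i-1})+\frac{C_2}L\,\tilde\mu\Big((1+|Y_i|)\sum_{j>i}S_j\,\Big|\,\mathcal F_{i-1}\Big).
$$

Define $W_1=1$ and $W_{i+1}=W_i\,[1+C_2(1+|Y_i|)/L]$, so that $W_i$ is $\mathcal F_{i-1}$-measurable. Multiply the last inequality by $W_i$, take expectations and sum over $i$:

$$
\sum_i\tilde\mu(W_iS_i)\le C\sum_i\tilde\mu(W_i\Delta_i)+\sum_j\tilde\mu\big((W_j-1)S_j\big).
$$

Wherever $S_i$ or $\Delta_i$ is nonzero, $\sum_{l<i}(1+|Y_l|)\le L$, and so $W_i\le e^{C_2}$. All terms are therefore finite. Cancelling them gives $\sum_i\tilde\mu(S_i)\le C\sum_i\tilde\mu(\Delta_i)$, which is (4.6). Applying (4.6) to $1+\epsilon H$ and letting $\epsilon\to0$ gives the same bound for $\operatorname{Var}_{\tilde\mu}H$.

*Step 4. Return to $\mu$.* On $\mathcal W$ we have $\tilde\mu=\gamma\mu$ for a constant $\gamma$. By (4.5) with $G=1$, $\gamma\le1/\mu(\mathcal W)\le2$.

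Let $\chi(u)$ be a Lipschitz cutoff equal to 1 for $|u-u^*|\le\kappa$ and to 0 for $|u-u^*|\ge2\kappa$. Put $H=\chi G$. Since $u_\pm\ge c$ on $\mathcal W$, the right side of (4.6) is at most $C\gamma\mathsf D(H)$. Dividing by $\gamma$, we get

$$
\mu(H^2)\le C\mathsf D(H)+2\mu(H)^2,\qquad\operatorname{Ent}_\mu(H^2)\le C\mathsf D(H)+\mu(H^2)\log2 .
$$

If $\mu(G)=0$, then $\mu(H)^2\le\mu(\chi<1)\,\mu(G^2)\le CL^{-1}\mu(G^2)$. With (4.3) and (4.5), the first inequality yields $\mu(G^2)\le C\mathsf D(G)+CL^{-1}\mu(G^2)$. This proves the variance bound.

For the entropy, use $\operatorname{Ent}_\mu(G^2)\le\operatorname{Ent}_\mu(H^2)+\operatorname{Ent}_\mu((1-\chi^2)G^2)$. By (2.2), $\min\mu\ge e^{-CL}$. The last term is therefore at most $CL\,\mu(G^2;\chi<1)$, and (4.5) completes the proof. ∎

## 5. Relaxation on the Ring

Let $\pi_j$ be $\pi$ conditioned on a hole at site $j$. Define $\mathcal E_j$ like $\mathcal E$, with $\pi_j$ in place of $\pi$. Then $\pi$ and $\mathcal E$ are the averages over $j$ of $\pi_j$ and $\mathcal E_j$.

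Fix $s$, and let $\zeta$ be an arrangement of $M$ clusters with one particle $s$ missing. Let $w(\zeta)$ be the product of its cluster weights. Inserting $s$ at any of its $L-1$ slots gives a configuration $\zeta^{t,s}$ with a hole at site 0, of weight at least $cw(\zeta)$ by (2.2).

Consecutive slots give either the same configuration or two configurations joined by a transition of rate at least $\min(1,\alpha,\beta)$ in one direction. Each such pair arises at most twice. By the Cauchy–Schwarz inequality,

$$
\mathsf O(f):=\sum_{s,\zeta}\frac{w(\zeta)}Z\max_{t,t'}\big(f(\zeta^{t,s})-f(\zeta^{t',s})\big)^2\le CL\,\mathcal E_0(f). \tag{5.1}
$$

Let $G$ be either $\mathbb E(f|Y)$ or $\mathbb E(f^2|Y)^{1/2}$. Couple the reservoirs of $Y^e$ and $Y$ by adding one uniformly chosen element to the former. The two configurations then arise from the same decomposed $\zeta$ by inserting $s$ in two places.

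This decomposed $\zeta$ enters $\mathsf D$ with coefficient $\mu(Y)u_s(Y)$ times the probability of its reservoirs. That coefficient is at most $\theta_s/Z$ times its weight. Each $\zeta$ admits at most $L$ insertions of $s$. The triangle inequality in $L^2$ and (4.1) therefore give

$$
\mathsf D(G)\le CL\,\mathsf O(f)\le CL^2\mathcal E_0(f). \tag{5.2}
$$

For the reservoirs we use two results on the Bernoulli–Laplace model. Under the uniform measure on the $r$-subsets of $M$ points, put

$$
\mathsf B(f)=\frac1M\sum_{i<j}\mathbb E(f^{ij}-f)^2,
$$

where $f^{ij}$ is $f$ composed with the transposition of $i$ and $j$. Then $\operatorname{Var}f\le C\mathsf B(f)$ [14], and $\operatorname{Ent}(f^2)\le C\log\frac{M^2}{r(M-r)}\,\mathsf B(f)$ [15], with a universal $C$. Both bounds tensorize over the two reservoirs.

A transposition deletes one particle and inserts it elsewhere. So the average of $\mathsf B(f)$ over $Y$ is at most $CL\,\mathsf O(f)$. When $|u-u^*|\le\kappa$, the logarithm is bounded. Otherwise we use $\operatorname{Ent}(f^2|Y)\le M\log4\cdot\mathbb E(f^2|Y)$ together with (4.5).

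Decompose the variance and the entropy according to $Y$. Lemma 6 and (5.2) then give, for $j=0$ and hence for every $j$,

$$
\operatorname{Var}_{\pi_j}f\le CL^2\mathcal E_j(f),\qquad\operatorname{Ent}_{\pi_j}(f^2)\le CL^2\mathcal E_j(f)+C\pi_j(f^2). \tag{5.3}
$$

It remains to remove the conditioning. Regard $j$ as a uniformly chosen hole. Since $\pi_j(f^2)\le(L/M)\pi(f^2)$, the entropy of $j\mapsto\pi_j(f^2)$ is at most $\pi(f^2)\log(L/M)$. Thus

$$
\operatorname{Ent}_\pi(f^2)\le CL^2\mathcal E(f)+C\pi(f^2). \tag{5.4}
$$

For the variance, consider the map $f\mapsto(j\mapsto\pi_j(f))$. Its product with its adjoint is a convolution on the ring. On functions of mean zero, its squared norm is therefore

$$
\max_{\vartheta}\ \pi(|\Sigma_\vartheta|^2),\qquad\Sigma_\vartheta=\frac1M\sum_{j:\,\eta_j=0}e^{\mathrm i\vartheta j},
$$

where $\vartheta$ runs over the nonzero wave numbers. We may take $\vartheta>0$ in the first Brillouin zone. We show that this maximum is at most $1-c$. Put $\vartheta_0=\rho_0/4$.

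*Case 1. $\vartheta<\vartheta_0$.* An arc of angle $2\vartheta_0$ contains the phases of at most $\vartheta_0L\le M/2$ sites. Hence $|\Sigma_\vartheta|\le(1+\cos\vartheta_0)/2$.

*Case 2. $\vartheta\ge\vartheta_0$.* Group adjacent holes in disjoint pairs. If $M_0$ clusters are empty, there are at least $M_0/2$ pairs, so $|\Sigma_\vartheta|\le1-(1-\cos(\vartheta_0/2))M_0/M$.

By Markov's inequality, $|X_1|\le2L/M$ with probability at least $\frac12$. On this event, move the letters of $X_1$ to $X_2$, putting each $-$ at its front and each $+$ at its end. This map is boundedly many to one and changes weights by a bounded factor. So $X_1$ is empty with probability at least $c$, and $\pi(M_0)\ge cM$.

In both cases $\pi(|\Sigma_\vartheta|^2)\le1-c$. The variance decomposition and (5.3) now give

$$
\operatorname{Var}_\pi f\le CL^2\mathcal E(f)+(1-c)\operatorname{Var}_\pi f,
$$

so that $\operatorname{Var}_\pi f\le CL^2\mathcal E(f)$. Together with (5.4) and (3.4), this proves (1.2).

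*Concentration and optimality.* Let $\gamma_L$ be the best constant in $\operatorname{Ent}_\pi(f^2)\le\gamma_L\mathcal E(f)$. A transition changes the function $F$ of (b) by at most $1/L$. By stationarity, the flow into a configuration $\eta$ equals the flow out of it, which is at most $CL\pi(\eta)$. Hence $\mathcal E(e^{\tau F/2})\le C\tau^2L^{-1}\pi(e^{\tau F})$. Herbst's argument [16] gives

$$
\pi(|F-\pi(F)|\ge\epsilon L)\le2\exp(-c\epsilon^2L^3/\gamma_L). \tag{5.5}
$$

With (1.2), this is the stationary bound in (b).

Now take $s=+$ and $\varphi(t)=\cos(2\pi t)/2\pi$. A configuration whose positive particles form one block around site 0 has $F-\pi(F)\ge cL$, and it has probability at least $e^{-CL}$. So (5.5) forces $\gamma_L\ge cL^2$, which completes the proof of the theorem.

*Relaxation.* For any finite chain, reversible or not, the relative entropy $\mathsf H(t)$ with respect to $\pi$ satisfies $\mathsf H(t)\le e^{-2t/\gamma_L}\mathsf H(0)$ [17, Theorem 3.6]. Here $\mathsf H(0)\le CL$. Pinsker's inequality gives the upper bound in (a). The inequality

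$$
\mathbb P(\eta(t)\in\mathcal A)\le\frac{\mathsf H(t)+\log2}{\log(1+1/\pi(\mathcal A))},
$$

applied to the event in (5.5), gives (1.3).

For $q>1$ we use the familiar trapping mechanism [1, 18]. Start from $0^M\,{+}^{N_+}\,{-}^{N_-}$. No hole moves until a $+$ reaches the right end of the particle block or a $-$ reaches its left end.

Until then the block is a closed exclusion process, reversible for the weights $q^{-I}$, where $I$ counts the pairs with a $-$ to the left of a $+$. At most $e^{C\sqrt I}$ words have a given $I$. So in the equilibrium of the block, the initial word has probability at least $c$. The escape words have $I\ge\delta L$ and total probability at most $Ce^{-cL}$.

Escape before time $t$ therefore has probability at most $C(1+Lt)e^{-cL}$. The laws started from this configuration and from its translate remain almost disjoint for an exponentially long time. This completes (a).

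*The currents.* Let $z_{s,L}$ be the factor by which $Z$ changes when one particle $s$ is removed and $M$ is kept fixed. Changing $\varepsilon_1^s$ from 1 to 0 shows that

$$
z_{s,L}=\frac{\mu(u_s)}{\theta_s\,\mu'(1-u_s)},
$$

where $\mu'$ refers to the smaller system. By Lemma 5, $z_{s,L}\to z_s^*$. Applying (2.1) to the flux through one bond gives

$$
J_\pm=(1-q)\Big[\Big(1-\frac{N_\pm}L\Big)z_{\pm,L}+\frac{N_\pm}L\,z_{\mp,L}\Big]\longrightarrow(1-q)\big[(1-\rho_\pm)z^*_\pm+\rho_\pm z^*_\mp\big].
$$

In the variables $\log z$, the Jacobian of (4.4) is a positive definite covariance matrix. So $z^*$ is analytic in the densities, and (c) follows.

## 6. Concluding Remarks

We have shown that for every $q<1$ the AHR model loses any macroscopic condensate within a time of order $L^2$. For $q>1$ it can remain phase separated for an exponentially long time. The proof needs no assumption on the hopping rates and no symmetry between the species.

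The constant in (1.2) depends on $q$, and we have not estimated it as $q\to1$. The theorem is therefore consistent with the long correlation lengths of [4] and with the condensates seen in simulations. The case $q=1$ is not covered.

Although $L^2$ is the correct order in (1.2), the Dirichlet form depends only on the symmetric part of the generator. By analogy with [9], the true mixing time may be of order $L^{3/2}$. A proof would have to use the antisymmetric part as well.
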